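\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\EXP{{\bf E}}
\def\PROB{{\bf P}}
\def\F{{\cal F}}
\def\I{{\cal I}}
\def\R{{\mathbb R}}
\def\proof{\medskip\par\noindent{\bf Proof.}\ \ }
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{A universal portfolio for stationary markets\\ in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a trading strategy which, without knowing the law of the
prices, attains the best possible almost sure growth rate in every
stationary semimartingale market. No Markov property, mixing condition,
smoothness or moment bound is assumed. Earlier results of this kind in
continuous time concern ergodic diffusions. If prices may jump
arbitrarily, the strategy competes with all long-only portfolios. If they
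are continuous, it competes with all portfolios, whatever their leverage.
In general it competes with every portfolio that the possible jumps cannot
push into debt. The strategy is defined path by path and trades finitely
often in bounded intervals. It also yields a universal causal filter for
ergodic signals of finite power in white noise, and a universal estimate
of the conditional intensity of an ergodic point process.
\end{abstract}

\section{Introduction}

This paper is about investing in continuous time when the law of the
prices is unknown. There are $d$ risky assets with prices
$S_t^i=\exp(X_t^i)$, quoted in units of a further asset called cash. The
investor watches the prices from time $0$ on, together with side
information $Z_t\in\R^{d'}$, which may be trivial.

Fix a set $J\subset(-1,\infty)^d$ containing $0$. It lists the relative
price jumps that are regarded as possible. Let $\Omega$ be the set of
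right-continuous paths with left limits $(X_t,Z_t)_{t\in\R}$ such that
$X_0=0$ and $(S^i_t/S^i_{t-}-1)_{i\le d}\in J$ for all $t$. The shifts and
the past are
\[
\theta_s(X,Z)=(X_{s+\cdot}-X_s,\,Z_{s+\cdot}),\qquad
\F_t=\sigma(X_t-X_s,\,Z_s:\ -\infty<s\le t).
\]
A {\em market} is a probability $\PROB$ on $\Omega$ under which
$(S_t)_{t\ge0}$ is a semimartingale for the usual augmentation of
$(\F_t)_{t\ge0}$. (By Stricker's theorem it is enough that $S$ is a
semimartingale in some larger filtration.) The market is {\em stationary}
if every $\theta_s$ preserves $\PROB$, and {\em ergodic} if, in addition,
invariant events are trivial. We write $H\cdot Y$ for the stochastic
integral, and $R^i=(1/S^i_-)\cdot S^i$ for the cumulative returns. Thus the
jumps of $R$ lie in $J$.

A portfolio is a vector $\pi\in\R^d$ of fractions of wealth held in the
risky assets, the rest being in cash. No possible jump turns the wealth
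negative precisely when $\pi$ belongs to the closed convex set
\[
K=\{\pi\in\R^d:\ 1+\langle\pi,y\rangle\ge0\ \mbox{ for all } y\in J\}.
\]
There are two extreme cases. If nothing is assumed about the jumps, then
$J=(-1,\infty)^d$ and $K$ is the simplex
$\{\pi\ge0,\ \sum_i\pi^i\le1\}$ of long-only portfolios. If prices are
continuous, then $J=\{0\}$ and $K=\R^d$. Every $K$ contains the simplex,
so its interior $K^\circ$ is nonempty.

A {\em strategy} is a predictable, $R$-integrable process $\pi$ with
values in $K$. Its wealth $V=V(\pi)$ solves
\[
dV_t=V_{t-}\langle\pi_t,dR_t\rangle,\qquad V_0=1 ,
\]
that is, $V$ is the stochastic exponential ${\cal E}(\pi\cdot R)$. A
strategy may depend on $\PROB$ and on the whole past before time $0$. We
call it {\em empirical} if $\pi_t$ is a function of
$(X_s,Z_s)_{0\le s<t}$ alone, the same function for all markets.

\begin{definition}
An empirical strategy $\hat\pi$ is {\em universal} if, in every stationary
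market, the limit
\[
W=\lim_{t\to\infty}\frac1t\log V_t(\hat\pi)
\]
exists in $[0,\infty]$ almost surely, and every strategy $\pi$ satisfies
\begin{equation}
\label{upper}
\limsup_{t\to\infty}\frac1t\log V_t(\pi)\le W\quad\mbox{almost surely.}
\end{equation}
\end{definition}

An investor who knows $\PROB$ would use the {\em num\'eraire portfolio},
a strategy $\pi^*$ with positive wealth such that $V(\pi)/V(\pi^*)$ is a
supermartingale for every $\pi$; see Karatzas and Kardaras \cite{KaKa07}
for its existence. Nonnegative supermartingales have bounded paths. Hence,
whenever $\pi^*$ exists, a universal strategy has the same growth rate as
$\pi^*$.

For long-only trading at integer times the corresponding question was
answered long ago. The optimal rate was identified by Algoet and Cover
\cite{AlCo88}, and it can be reached without knowing the law:

\begin{theorem} {\rm (Algoet \cite{Alg92})}
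\label{algoet}
There is a rule for choosing long-only portfolios at integer times, using
only the observed returns, which almost surely attains the optimal growth
rate for every stationary and ergodic sequence of return vectors with
integrable logarithms.
\end{theorem}

Much less is known in continuous time. Jamshidian \cite{Jam92} carried
Cover's portfolio \cite{Cov91} over to It\^o processes, with constant
rebalanced portfolios as the competitors. Cross and Barron \cite{CrBa03}
treated parametric classes depending on the past. Pathwise versions of
Cover's result are given by Chiu \cite{Chi24} and by Han and Schied
\cite{HaSc25}.

The results closest to ours are those of Cuchiero, Schachermayer, and Wong
\cite{CuScWo19} and of Allan, Cuchiero, Liu, and Pr\"omel \cite{ACLP23}.
They average over nonparametric classes of portfolios, built by functional
generation in the first paper and by rough integration in the second. They
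reach the growth rate of the log-optimal portfolio when the market weights
form an ergodic It\^o diffusion and that portfolio is a suitably regular
function of the current weights. Cuchiero and M\"oller \cite{CuMo23}
approximate growth-optimal portfolios of non-Markovian markets by signature
portfolios on a finite horizon. As far as we know, the existence of a
universal strategy has remained open, even for continuous prices.

Theorem \ref{algoet} does not settle the matter. Trading at a fixed
frequency loses growth in general. Moreover, a leveraged position held over
a fixed interval can end in debt even when prices are continuous.

We show in Section \ref{main} that a universal strategy exists for every
$J$, and that the set $K$ cannot be enlarged. The result applies, for
example, to stationary markets with hidden drift, rough or path-dependent
volatility, or self-exciting jumps. In Sections \ref{ito} and \ref{point}
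we deduce that the same construction estimates the drift of an It\^o
process and the intensity of a point process.

\section{A simple universal strategy}
\label{main}

The strategy divides the initial capital among countably many experts, each
of which looks at a quantized finite piece of the past. Pooling the capital
of finite-memory strategies is due to Algoet \cite{Alg92}. The use of an
array of experts indexed by memory and quantization, analyzed by martingale
convergence, follows Gy\"orfi, Lugosi, and Morvai \cite{GyLuMo99}; see also
Gy\"orfi, Lugosi, and Udina \cite{GyLuUd06}. Here the experts must also stay
solvent on every path, and they must approximate continuous trading. We
build them in three steps.

{\em Basic strategies.} Suppose a portfolio $\pi$ is bought and held while
the log-prices change by $x\in\R^d$. The wealth is then multiplied by
$f(\pi,x)$ and the portfolio drifts to $p(\pi,x)$, where
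\[
f(\pi,x)=1+\sum_{i=1}^d\pi^i(e^{x^i}-1),\qquad
p^i(\pi,x)=\frac{\pi^ie^{x^i}}{f(\pi,x)} .
\]
Let $D$ be the set of rational points of $K^\circ$; it is dense in $K$. By
continuity, for each finite $C\subset D$ we may fix $\eta=\eta(C)>0$ such
that
\[
f(\pi,x)>0\ \mbox{ and }\ p(\pi,x)\in K^\circ
\qquad\mbox{for all }\pi\in C,\ |x|\le\eta .
\]
A basic strategy with parameters $(C,\ell)$ acts at the times
$s=0,2^{-\ell},2\cdot2^{-\ell},\ldots$. At time $s$ it buys an
$\F_s$-measurable portfolio $b_s\in C$. It holds the position until
$s+2^{-\ell}$, but sells it for cash at the time
\[
\tau_s=\inf\Big\{t>s:\ \sup_{s\le u\le t}|X_u-X_s|\ge\eta\Big\}
\]
if that comes first. For $s<t\le s+2^{-\ell}$ its portfolio and wealth are
\begin{equation}
\label{basic}
\pi_t=p(b_s,X_{t-}-X_s)\,I_{\{t\le\tau_s\}},\qquad
V_t=V_s\,f(b_s,X_{t\wedge\tau_s}-X_s).
\end{equation}
If $t\le\tau_s$, then $|X_{t-}-X_s|\le\eta$. So $\pi$ is bounded by a
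constant depending only on $C$, and takes values in $K^\circ\cup\{0\}$.
Such portfolios satisfy $1+\langle\pi,y\rangle>0$ for all $y\in J$.
Therefore the wealth is strictly positive on every path of $\Omega$.

{\em Plans.} Call an interval $[n,n+1]$ a day. A plan describes how to
trade during the day $[0,1]$. It consists of basic strategies
$\pi^{[1]},\ldots,\pi^{[r]}$, $r\ge0$, and an $\F_0$-measurable probability
vector $\alpha=(\alpha_0,\ldots,\alpha_r)$ which takes finitely many values,
all rational and all with $\alpha_0>0$. The fraction $\alpha_0$ of the
capital stays in cash, and $\alpha_j$ is handed to $\pi^{[j]}$. The
{\em return} of the plan is the $\F_1$-measurable variable
\[
A=\alpha_0+\sum_{j=1}^r\alpha_jV_1(\pi^{[j]}).
\]
During the day the capital never falls below the constant
$\delta=\min\alpha_0>0$. Merging two lists of basic strategies shows the
following.
\begin{itemize}
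\item[($*$)] If $A$ and $A'$ are returns of plans, and $\beta$ is
$\F_0$-measurable with finitely many rational values in $[0,1]$, then
$(1-\beta)A+\beta A'$ is the return of a plan.
\end{itemize}

{\em Experts.} Partition $\R$ into the dyadic intervals of length $2^{-k}$
inside $[-k,k)$ and two half-lines. Let $Q_k(s)$ record the cells
containing the coordinates of
\[
X_s-X_{s-u},\quad Z_{s-u},\qquad u=0,2^{-k},2\cdot2^{-k},\ldots,k .
\]
Then $Q_k(s)$ takes finitely many values. The $\sigma$-fields
$\sigma(Q_k(s))$ increase with $k$ and, by right-continuity of the paths,
generate $\F_s$.

A plan makes finitely many decisions: $\alpha$ at time $0$, and the choices
$b_s$, $s<1$, of its basic strategies. We say that it has {\em order} $k$
if every decision made at a time $s$ is a function of $Q_k(s)$. There are
countably many plans of finite order. Enumerate them, and let $k_i$, $A_i$
and $\delta_i$ be the order, the return and the constant $\delta$ of the
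$i$-th one. Expert $i$ keeps its capital in cash until time $n_i=i+k_i$.
On each later day $[n,n+1]$ it applies plan $i$ to the shifted path
$\theta_n(X,Z)$, using all of its current capital. Since $n_i\ge k_i$, it
never needs data from before time $0$. Let $\pi^{(i)}$ and $V^{(i)}$ be its
portfolio and wealth.

The proposed strategy and its wealth are
\begin{equation}
\label{mix}
\hat\pi_t=\frac{\sum_{i\ge1}2^{-i}V^{(i)}_{t-}\,\pi^{(i)}_t}
{\sum_{i\ge1}2^{-i}V^{(i)}_{t-}},\qquad
\hat V_t=V_t(\hat\pi)=\sum_{i\ge1}2^{-i}V^{(i)}_t .
\end{equation}
It is empirical, and it takes values in $K$ because $K$ is convex.

\medskip\noindent
{\bf Remarks.}
1. At most $t$ experts have left cash by time $t$. Hence $\hat\pi$ is
bounded, and trades finitely often, on every bounded interval. Its wealth
is defined without any stochastic or rough integral.

\medskip\noindent
2. The restriction to $K$ is forced by solvency. Suppose that an empirical
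rule $\pi$ with values in $\R^d$ satisfies
$1+\langle\pi_t,\Delta R_t\rangle\ge0$ for all $t$, almost surely, in every
stationary and ergodic market. Take one such market. Add independent jumps
at Poisson times, with relative sizes charging each point of a countable
dense subset of $J$. This gives another stationary and ergodic market. From
time $0$ until the first added jump, which comes at an independent
exponential time $T$, the two markets look the same. So $\pi_T\in K$ almost
surely. It follows that in the original market $\pi_t\in K$ for almost
every $t$, almost surely.

\medskip
Our main result is the following.

\begin{theorem}
\label{univ}
For every $J$, the strategy $\hat\pi$ of (\ref{mix}) is universal.
\end{theorem}

We first show that basic strategies approximate all strategies. For
long-only trading, approximation by buy-and-hold strategies was proved by
Kardaras and Platen \cite{KaPl13}.

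\begin{lemma}
\label{dense}
In any market, for every strategy $\pi$ and integer $n$ there are basic
strategies whose wealths at time $n$ converge to $V_n(\pi)$ in probability.
\end{lemma}

\proof
We work on $[0,n]$ with the \'Emery distance $\|\cdot\|$ recalled in the
Appendix. By Lemma \ref{stab} it is enough to find basic strategies $\pi'$
making $\|(\pi-\pi')\cdot R\|$ arbitrarily small. By the triangle
inequality this may be done in four successive steps.

(a) Since $0\in K$, the process $\pi I_{\{|\pi|\le k\}}$ is a strategy. Its
integral differs from $\pi\cdot R$ by $I_{\{|\pi|>k\}}\cdot(\pi\cdot R)$,
which tends to zero by Lemma \ref{dom}. So we may assume that $\pi$ is
bounded.

(b) Enumerate $D$, and replace $\pi_t$ by the nearest of the first $k$
points of $D$, breaking ties by index. These processes are predictable and
uniformly bounded, and they converge to $\pi$ pointwise. By Lemma \ref{dom}
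we may assume that $\pi$ takes values in a finite set
$C=\{c_1,\ldots,c_r\}\subset D$.

(c) Call a process a step process if, for some $\ell$, it is constant in
time and $\F_s$-measurable on each interval $(s,s+2^{-\ell}]$ of the grid.
Let $\cal R$ be the algebra of subsets of $\Omega\times(0,n]$ whose
indicators are step processes. For predictable sets put
$\rho(G)=\sum_i\|I_G\cdot R^i\|$. This set function is monotone and
subadditive. By Lemma \ref{dom}, $\rho(G_k)\to0$ whenever $I_{G_k}\to0$
pointwise. Therefore the predictable sets $G$ with
$\inf_{G'\in{\cal R}}\rho(G\triangle G')=0$ form a $\sigma$-field.

This $\sigma$-field contains each generator $B\times(s,n]$ of the
predictable sets. Indeed, $B$ agrees almost surely with an event $B'$ which
lies in $\F_{s'}$ for all $s'>s$, and we may take $G'=B'\times(s',n]$ with
dyadic $s'\downarrow s$. So every predictable set can be approximated.

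Approximate the sets $G_j=\{\pi=c_j\}$ by sets $G_j'\in{\cal R}$. Let
$\pi'=c_j$, where $j$ is the first index such that $G'_j$ contains the
given point, and let $\pi'=c_1$ if there is none. Then $\pi'$ is a step
process which equals $\pi$ outside $\bigcup_j(G_j\triangle G_j')$, so
\[
\|(\pi-\pi')\cdot R\|\le\lceil{\rm diam}\,C\rceil\sum_{j=1}^r
\rho(G_j\triangle G_j').
\]
Thus we may assume that $\pi$ is a $C$-valued step process.

(d) For large $\ell$, consider the basic strategy with parameters
$(C,\ell)$ whose choice $b_s$ is the value of $\pi$ on $(s,s+2^{-\ell}]$.
Fix a path and a time $t>0$, and let $s$ be the last grid point strictly
before $t$. Since $X$ has a left limit at $t$, we have
$\sup_{s\le u<t}|X_u-X_s|\to0$ as $\ell\to\infty$. Hence $t\le\tau_s$
eventually, and the portfolio in (\ref{basic}) tends to $p(\pi_t,0)=\pi_t$.
These portfolios are uniformly bounded, so Lemma \ref{dom} applies once
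more. \qed

\noindent
{\bf Proof of Theorem \ref{univ}.}
Fix a stationary market. Let $\I$ be the $\sigma$-field of
$\theta_1$-invariant events, and define
\[
W=\sup_{i\ge1}\EXP[\log A_i\,|\,\I].
\]
Each $\log A_i$ is bounded below, so the conditional expectations exist,
possibly with the value $+\infty$. The plan that holds only cash shows that
$W\ge0$. For $n\ge n_i$ and $n\le t\le n+1$,
\[
\log\hat V_t\ge\log(2^{-i}\delta_i)+\sum_{m=n_i}^{n-1}\log A_i\circ\theta_m .
\]
Apply the ergodic theorem to $\min(\log A_i,c)$, let $c\to\infty$, and take
the supremum over $i$. This gives
\[
\liminf_{t\to\infty}\frac1t\log\hat V_t\ge W\quad\mbox{almost surely.}
\]
It now suffices to prove (\ref{upper}) with this $W$ for every strategy,
since the case $\pi=\hat\pi$ then shows that the limit exists and equals
$W$. We need two lemmas. The first says that the infinite past is of no
help to a plan.

\begin{lemma}
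\label{memory}
The return $A$ of any plan satisfies $\EXP[\log A\,|\,\I]\le W$ almost
surely.
\end{lemma}

\proof
Let $b$ be one of the decisions of the plan, made at time $s$. For each of
its finitely many values $v$, martingale convergence gives
$\PROB\{b=v\,|\,Q_k(s)\}\to I_{\{b=v\}}$ almost surely. Replace each
decision by a most probable value given $Q_k(s)$. We get a plan of order
$k$ whose return $A^{(k)}$ is, almost surely, equal to $A$ for all large
$k$. All these returns are at least the constant $\delta$ of the original
plan. By the conditional Fatou lemma,
\[
\EXP[\log A\,|\,\I]\le\liminf_{k\to\infty}\EXP[\log A^{(k)}\,|\,\I]\le W .
\]
\qed

There is nothing to prove on $\{W=\infty\}$. So fix an integer $c$ with
$\PROB\{W\le c\}>0$, and let $\PROB_c$ be $\PROB$ conditioned on the event
$\{W\le c\}$, with expectation $\EXP_c$. This event lies in $\I$. Hence
$\theta_1$ preserves $\PROB_c$, and conditional expectations given $\I$
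under $\PROB$ and $\PROB_c$ agree $\PROB_c$-almost surely. It is enough to
prove (\ref{upper}) under $\PROB_c$.

The second lemma is a form of the Kuhn--Tucker condition for log-optimal
investment \cite{AlCo88}. Taking the optimum in the closure of a set of
simple strategies is an idea also used by Kardaras and Platen \cite{KaPl11}.

\begin{lemma}
\label{kt}
There is a positive $\F_1$-measurable variable $A^*$ with
$\EXP_c|\log A^*|<\infty$ such that, $\PROB_c$-almost surely,
\[
\EXP_c[\log A^*\,|\,\I]\le W\qquad\mbox{and}\qquad
\EXP_c\left[\left.\frac{V_1(\pi)}{A^*}\,\right|\F_0\right]\le1
\]
for each basic strategy $\pi$.
\end{lemma}

\proof
Let $w$ be the supremum of $\EXP_c\log A$ over the returns of all plans. By
Lemma \ref{memory}, $w\le c$. In particular each $\log A$ is
$\PROB_c$-integrable. Choose returns $B_k$ with $\EXP_c\log B_k\to w$. By
($*$), $(B_j+B_k)/2$ is also a return, and therefore
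\begin{eqnarray*}
\EXP_c\log\cosh\frac{\log B_j-\log B_k}{2}
&=&\EXP_c\log\frac{B_j+B_k}{2\sqrt{B_jB_k}}\\
&\le& w-\frac{\EXP_c\log B_j+\EXP_c\log B_k}{2}\ \to\ 0
\end{eqnarray*}
as $j,k\to\infty$. For each $\epsilon>0$ there is a constant $L$ such that
$|u|\le\epsilon+L\log\cosh(u/2)$ for all real $u$. So $\log B_k$ is a
Cauchy sequence in $L^1(\PROB_c)$. Call its limit $\log A^*$. Passing to a
subsequence, we may assume that $B_k\to A^*$ almost surely. The first claim
follows from Lemma \ref{memory} and the convergence in $L^1$.

Now let $A$ be the return of a plan, let $G\in\F_0$, and let
$\epsilon\in(0,1/2]$ be rational. By ($*$), $B_k+\epsilon I_G(A-B_k)$ is a
return, so
\[
\EXP_c\left[I_G\log\left(1+\epsilon\left(\frac{A}{B_k}-1\right)\right)\right]
\le w-\EXP_c\log B_k .
\]
The integrand is at least $\log(1-\epsilon)\ge-2\epsilon$. Let
$k\to\infty$, divide by $\epsilon$, and let $\epsilon\to0$, using Fatou's
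lemma for both limits. We obtain $\EXP_c[I_G(A/A^*-1)]\le0$. As $G$ was
arbitrary, $\EXP_c[A/A^*\,|\,\F_0]\le1$. Finally, take
$A=\gamma+(1-\gamma)V_1(\pi)$ with rational $\gamma\downarrow0$. \qed

We can now finish the proof of the theorem. Put
\[
V_n^*=\prod_{m=0}^{n-1}A^*\circ\theta_m .
\]
By the ergodic theorem and Lemma \ref{kt},
\begin{equation}
\label{star}
\lim_{n\to\infty}\frac1n\log V_n^*\le W\qquad\mbox{$\PROB_c$-almost surely.}
\end{equation}
Let $\pi$ be a basic strategy. Each choice $b_{m+s}$ is of the form
$b'_s\circ\theta_m$ with $b'_s$ measurable for $\F_s$. So by (\ref{basic}),
$V_{m+1}(\pi)/V_m(\pi)=V_1(\pi')\circ\theta_m$ for another basic strategy
$\pi'$. Since $\theta_m$ preserves $\PROB_c$, Lemma \ref{kt} shows that
$V_m(\pi)/V_m^*$ is an $(\F_m)$-supermartingale under $\PROB_c$. Thus
\begin{equation}
\label{super}
\EXP_c\,\frac{V_n(\pi)}{V_n^*}\le1 .
\end{equation}
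Convergence in $\PROB$-probability implies convergence in
$\PROB_c$-probability. By Lemma \ref{dense} and Fatou's lemma,
(\ref{super}) therefore holds for every strategy $\pi$.

To deal with all real times, fix a strategy $\pi$ and rationals $a>a'>0$.
Apply (\ref{super}) to the strategy that follows $\pi$ until its wealth
first exceeds $e^{an}$, and then holds cash. Markov's inequality gives
\[
\PROB_c\Big\{\sup_{t\le n}V_t(\pi)>e^{an},\ V_n^*\le e^{a'n}\Big\}
\le e^{-(a-a')n}.
\]
By the Borel--Cantelli lemma and (\ref{star}), almost surely on $\{W<a'\}$
we have $\sup_{t\le n}V_t(\pi)\le e^{an}$ for all large $n$. On this event
$\limsup_t t^{-1}\log V_t(\pi)\le a$. Since $a>a'$ were arbitrary,
(\ref{upper}) follows. \qed

\noindent
{\bf Remarks.}
1. In an ergodic market $W$ is a constant. Indeed, waiting in cash until
time $s$ and then starting $\hat\pi$ gives the growth rate
$W\circ\theta_s$. By (\ref{upper}), $W\circ\theta_s\le W$. The two sides
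have the same law, so they are equal almost surely.

\medskip\noindent
2. The proof uses invariance under $\theta_1$ only. It therefore covers
markets with a daily pattern, including markets whose prices move only at
integer times. Absence of arbitrage is not assumed, and $W$ may be infinite.

\medskip\noindent
3. For continuous prices, (\ref{upper}) extends to every nonnegative wealth
process $V=1+H\cdot S$, because $(1+V)/2$ is the wealth of a strategy.

\medskip\noindent
4. Models with stationary market weights, as in \cite{CuScWo19,ACLP23}, are
included. Take one of the assets as cash and the vector of market weights
as $Z$.

\medskip\noindent
5. The result is asymptotic. We prove no rate of convergence, and the list
of experts is not meant to be computationally efficient.

\section{It\^o processes}
\label{ito}

In this section $J=\{0\}$. For It\^o processes the universal strategy
recovers the optimal portfolio itself, in time average, and not only its
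growth rate.

\begin{theorem}
\label{weights}
Consider a stationary and ergodic market in which
\[
R_t=\int_0^tc_s\pi_s^*\,ds+M_t,\qquad [M]_t=\int_0^tc_s\,ds ,
\]
where $M$ is a continuous local martingale and $c$ and $\pi^*$ are
predictable. Assume that $\langle\pi_t^*,c_t\pi_t^*\rangle=h\circ\theta_t$
almost everywhere, for some integrable $h$. Then $W=\frac12\EXP h$, and
\[
\lim_{T\to\infty}\frac1T\int_0^T
\langle\hat\pi_t-\pi_t^*,\,c_t(\hat\pi_t-\pi_t^*)\rangle\,dt=0
\quad\mbox{almost surely.}
\]
\end{theorem}

\proof
The assumption on $h$ makes $\pi^*$ a strategy, with
\[
\log V_T(\pi^*)=(\pi^*\cdot M)_T+\frac12\int_0^Th\circ\theta_t\,dt .
\]
By the ergodic theorem and the strong law for continuous local martingales,
$T^{-1}\log V_T(\pi^*)\to\frac12\EXP h$. So $W\ge\frac12\EXP h$ by Theorem
\ref{univ}.

Let $L=(\hat\pi-\pi^*)\cdot M$. The integral in the statement is $[L]_T$,
and It\^o's formula gives
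\[
\log\hat V_T-\log V_T(\pi^*)=L_T-\frac12[L]_T .
\]
The process $\exp(L/2-[L]/8)$ is a nonnegative local martingale, so
$\Gamma=\sup_T(L_T-[L]_T/4)$ is almost surely finite. Hence
\[
0\le\frac14[L]_T\le\Gamma+\log V_T(\pi^*)-\log\hat V_T .
\]
After division by $T$, the right-hand side tends to
$\frac12\EXP h-W\le0$. Both claims follow. \qed

This gives a solution of the nonlinear filtering problem for a signal of
unknown law. Let $(\xi_t)_{t\in\R}$ be a measurable process in $\R^d$, and
let $B$ be a two-sided standard Brownian motion. We observe, for $t\ge0$,
\[
Y_t=\int_0^t\xi_s\,ds+B_t .
\]
Assume that $\xi$ and the increments of $B$ are jointly stationary and
ergodic, and that for each $t$ the increments of $B$ after $t$ are
independent of $(\xi_s,B_t-B_s)_{s\le t}$. This holds for any stationary
and ergodic signal independent of the noise, and it also allows feedback.
The filter of least mean squared error, which needs the law and the
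infinite past, is
\[
m_t=\EXP[\xi_t\,|\,Y_t-Y_s,\ -\infty<s\le t].
\]
Let $\hat\xi_t$ be the portfolio $\hat\pi_t$ computed from the artificial
log-prices $X_t^i=Y_t^i-t/2$, with no side information.

\begin{theorem}
\label{filter}
If $\EXP|\xi_0|^2<\infty$, then almost surely
\[
\frac1T\int_0^T|\hat\xi_t-m_t|^2dt\to0\qquad\mbox{and}\qquad
\frac1T\int_0^T|\hat\xi_t-\xi_t|^2dt\to\EXP|m_0-\xi_0|^2 .
\]
\end{theorem}

\proof
The law of $X$ is stationary and ergodic, and we may take
$m_t=m_0\circ\theta_t$. This process is predictable, since it is a Borel
function of the past trajectory, which varies continuously with $t$. For
$0\le s<t$,
\[
\EXP\left[\left.\int_s^t(\xi_u-m_u)\,du+B_t-B_s\,\right|\F_s\right]=0 .
\]
So the innovation $M_t=Y_t-\int_0^tm_s\,ds$ is a continuous martingale, with
the same quadratic variation as $B$. By It\^o's formula, $R=Y$. Theorem
\ref{weights} applies with $c$ the identity matrix, $\pi^*=m$ and
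$h=|m_0|^2$, and gives the first limit. The ergodic theorem gives
$T^{-1}\int_0^T|m_t-\xi_t|^2dt\to\EXP|m_0-\xi_0|^2$. The second limit now
follows from the triangle inequality in $L^2[0,T]$. \qed

\noindent
{\bf Remark.}
The link between excess filtering error and likelihood ratios is known; see
Weissman \cite{Wei10}. No and Weissman \cite{NoWe14} use it to describe
minimax filters for a given class of signals. Theorem \ref{filter} gives one
filter for all ergodic signals, with almost sure convergence, under a second
moment only. For comparison, the discrete-time predictor of Gy\"orfi and
Ottucs\'ak \cite{GyOt07} for the squared loss is analyzed under a fourth
moment.

\section{Point processes}
\label{point}

A set $J$ between the two extremes leads to an estimate of the intensity of
a point process. Let $N$ be the counting function of a simple point process
on $\R$, with $N_0=0$. Assume that its increments and the side information
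$Z$ are jointly stationary and ergodic. Assume also that $N$ has a
predictable conditional intensity $\lambda_t=\lambda_0\circ\theta_t$ given
the infinite past of $(N,Z)$, so that $N_t-\int_0^t\lambda_s\,ds$ is a local
martingale.

Introduce one asset with log-price $X_t=N_t\log2-t$. Then $R_t=N_t-t$, and
we take $J=\{0,1\}$, so that $K=[-1,\infty)$. The estimate is
\[
\hat\lambda_t=1+\hat\pi_t .
\]
It is positive, because $\hat\pi_t$ is an average of points of $K^\circ$.

\begin{theorem}
\label{intensity}
If $\EXP[\lambda_0\log^+\lambda_0]<\infty$, then
\[
\lim_{T\to\infty}\frac1T\int_0^T|\hat\lambda_t-\lambda_t|\,dt=0
\quad\mbox{almost surely.}
\]
\end{theorem}

\proof
Almost surely $\lambda$ is positive at every point of $N$, since
$\EXP\int_0^\infty I_{\{\lambda_t=0\}}dN_t=0$. For $\mu=\lambda$ or
$\mu=\hat\lambda$, the process $\mu-1$ is a strategy and
\[
\log V_T(\mu-1)=\int_0^T\log\mu_t\,dN_t-\int_0^T(\mu_t-1)\,dt .
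\]
Let $a=\limsup_T T^{-1}\log V_T(\lambda-1)$. We have
$\EXP\int_0^1\log^+\lambda_t\,dN_t=\EXP[\lambda_0\log^+\lambda_0]<\infty$,
so $a<\infty$ by the ergodic theorem. Also $a\le W$ by Theorem \ref{univ}.

Put $g=\big((\hat\lambda/\lambda)^{1/2}-1\big)I_{\{\lambda>0\}}$. Then
$\int_0^T|g_t|\lambda_t\,dt<\infty$ almost surely for every $T$. So the
stochastic exponential $U$ of $\int g_t(dN_t-\lambda_tdt)$ is a nonnegative
local martingale, and its paths are bounded. Direct computation gives
\[
2\log U_T=\log\hat V_T-\log V_T(\lambda-1)+H_T,\qquad
H_T=\int_0^T\big(\hat\lambda_t^{1/2}-\lambda_t^{1/2}\big)^2dt .
\]
Hence $\limsup_T H_T/T\le a-W\le0$. By the Cauchy--Schwarz inequality,
\[
\int_0^T|\hat\lambda_t-\lambda_t|\,dt\le
H_T+2\left(H_T\int_0^T\lambda_t\,dt\right)^{1/2}.
\]
Since $T^{-1}\int_0^T\lambda_t\,dt\to\EXP\lambda_0<\infty$, the theorem
follows. \qed

\section{Appendix}

Lemma \ref{dense} rests on two standard facts of stochastic integration.
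For a real semimartingale $Y$ on $[0,n]$ with $Y_0=0$, put
\[
\|Y\|=\sup_H\EXP\min\Big(1,\ \sup_{t\le n}|(H\cdot Y)_t|\Big),
\]
where $H$ ranges over predictable processes with $|H|\le1$. The distance
$\|Y-Y'\|$ defines \'Emery's semimartingale topology.

\begin{lemma}
\label{dom}
{\sc Dominated convergence} {\rm \cite[Chapter IV]{Pro05}.}
If the predictable processes $H^k$ are uniformly bounded and tend to zero
pointwise, then $\|H^k\cdot Y\|\to0$.
\end{lemma}

The theorem is usually stated with uniform convergence in probability as
its conclusion. The form above follows by applying it to $G^kH^k$, for
arbitrary predictable processes $G^k$ with $|G^k|\le1$.

\begin{lemma}
\label{stab}
{\sc Stability of stochastic exponentials}
{\rm (\'Emery \cite{Eme79}; see \cite[Chapter V]{Pro05}).}
If $\|Y^k-Y\|\to0$, then
$\sup_{t\le n}|{\cal E}(Y^k)_t-{\cal E}(Y)_t|\to0$ in probability.
\end{lemma}

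\end{document}
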